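\documentclass[a4paper]{amsart}
\usepackage{a4,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\rt}{\rz^3}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\Gt}{\Gamma_\tau}
\newcommand{\Gn}{\Gamma_\nu}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Li}{\mathsf{L}^\infty}
\newcommand{\Cic}{\mathring{\mathsf{C}}{}^{\infty}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Rs}{\mathring{\mathsf{R}}_{\Gt}(\om)}
\newcommand{\Ds}{\mathring{\mathsf{D}}_{\Gn}(\om)}
\newcommand{\Rw}{\mathring{\mathcal{R}}_{\Gt}(\om)}
\newcommand{\Dw}{\mathring{\mathcal{D}}_{\Gn}(\om)}
\newcommand{\Tr}{\mathcal{T}_{\mathsf{r}}}
\newcommand{\Td}{\mathcal{T}_{\mathsf{d}}}
\newcommand{\M}{\mathcal{M}}
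\newcommand{\scp}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title[A Short Proof of the Maxwell Compactness Property]
{A Short Proof of the Maxwell Compactness Property\\
in Bounded Weak Lipschitz Domains with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\om\subset\rt$ be a bounded weak Lipschitz domain whose boundary is split into weak Lipschitz parts $\Gt$ and $\Gn$, and let $\eps$ be a bounded, uniformly positive definite matrix field. We give a short and self-contained proof of the theorem of Bauer, Pauly and Schomburg that
$$\big\{E\in\Lt(\om):\rot E\in\Lt(\om),\ \div\eps E\in\Lt(\om),\
\nu\times E|_{\Gt}=0,\ \nu\cdot\eps E|_{\Gn}=0\big\}$$
embeds compactly into $\Lt(\om)$. In charts where the two boundary parts meet at a right angle, integration by parts shows that the inner product of $\eps E$ with a translate of $E$ is Lipschitz continuous on an open cone of translations. Compactness follows by averaging over this cone. No potentials, Helmholtz decompositions, regularity results or earlier compact embeddings are used.
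\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the Hilbert space theory of Maxwell's equations rests on one compact embedding. Let $\om\subset\rt$ be a bounded domain, let $\Gt$ be a relatively open part of its boundary $\Gamma$, and put $\Gn:=\Gamma\setminus\ol\Gt$. A matrix field $\eps\in\Li(\om)$ is \emph{admissible} if it is symmetric and uniformly positive definite. The Maxwell compactness property states that
\begin{align}
\label{MCP}
\Rs\cap\eps^{-1}\Ds\hookrightarrow\Lt(\om)
\end{align}
is compact. The space on the left consists of the fields $E$ for which $E$, $\rot E$ and $\div\eps E$ are square integrable, the tangential part of $E$ vanishes on $\Gt$, and the normal part of $\eps E$ vanishes on $\Gn$.

For a single boundary condition on a non-smooth domain the result goes back to Weck \cite{weck} and Weber \cite{weber}. Picard \cite{picard} reached weak Lipschitz domains by localizing and transforming to a model domain. Recently Lim, Sprekeler and Waurick \cite{lsw} gave an elementary version of Picard's proof, again for a single boundary condition. They derive Gaffney's estimate on the cube from Fourier bases and a core argument, apply Rellich's theorem, and handle the coefficient produced by the chart with an abstract Helmholtz decomposition.

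Mixed boundary conditions on strong Lipschitz domains were treated by Jochmann \cite{jochmann} and by Fernandes and Gilardi \cite{fg}, and later through regular decompositions by Pauly and Schomburg \cite{ps}. Gol'dshtein, Mitrea and Mitrea \cite{gmm} developed Hodge theory with mixed boundary conditions on Lipschitz manifolds. The theorem considered here, the compactness of \eqref{MCP} for a weak Lipschitz boundary and a weak Lipschitz interface, is that of Bauer, Pauly and Schomburg \cite[Theorem 4.7]{bps}; see \cite{bpsN} for differential forms. Their proof starts from a density theorem in $\mathsf H^1$ and builds $\mathsf H^1$-potentials with boundary conditions from extension operators, the Fourier transform and regularity theory. It then identifies weak and strong boundary conditions, and concludes with Rellich's theorem and the known case of a single boundary condition.

Of these ingredients we keep only Picard's localization and change of variables. The rest is replaced by one observation, Theorem \ref{theocorr}. If $E$ and $H$ are fields on a quarter-space, with vanishing tangential part of $E$ on one face and vanishing normal part of $H$ on the other, then
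\begin{align}
\label{introformula}
\na_y\int E(x+y)\cdot H(x)\,dx
=\int\big(H(x)\times\rot E(x+y)-E(x+y)\div H(x)\big)\,dx
\end{align}
for all $y$ in an open cone. Hence $\scp{E}{H}$ changes by at most $O(r)$ if $E$ is mollified at scale $r$ in the directions of this cone, and mollification turns weak into strong convergence. The resulting proof of the main result, Theorem \ref{theomain}, treats interior, boundary and interface charts alike, and needs no separate step for $\eps$. It applies directly to weakly defined boundary conditions, so that no density theorem is required. The equality of weak and strong boundary conditions is instead obtained as a by-product in Section \ref{secappl}.

Several of the ideas are borrowed. That bounds on $\rot E$ and $\div H$ control the product $E\cdot H$ is the div-curl lemma of Murat \cite{murat} and Tartar \cite{tartar}. Pauly \cite{pauly} deduced its version with mixed boundary conditions from \eqref{MCP}, and we argue in the opposite direction. In the whole space, \eqref{introformula} is a weak form of Cartan's formula for translations, which underlies de Rham's regularization \cite{derham}. Boundary conditions are expressed by zero extensions as in \cite{gmm,licht}. Bi-Lipschitz maps that move the interface to an edge are familiar from scalar mixed problems, see Gr\"oger \cite{groeger} and Haller-Dintelmann and Rehberg \cite{hdr}. So is the advantage of a crease between the two boundary parts, see Brown \cite{brown}. One-sided mollifiers are classical, see e.g. Lax and Phillips \cite{lp}. To our knowledge, the validity of \eqref{introformula} on a cone under mixed boundary conditions has not been used to prove \eqref{MCP} before.

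\section{Notation, preliminaries and outline of the proof}

We follow the notation of \cite{bps}, and all functions are real valued. For an open set $\Theta\subset\rt$ let $\Cic(\Theta)$ denote the smooth functions or fields with compact support in $\Theta$. The Hilbert spaces
$$\R(\Theta):=\{E\in\Lt(\Theta):\rot E\in\Lt(\Theta)\},\qquad
\D(\Theta):=\{H\in\Lt(\Theta):\div H\in\Lt(\Theta)\}$$
carry their graph norms. If $E$ is defined on a larger set, $E\in\R(\Theta)$ refers to its restriction. Norms and inner products without index are those of $\Lt(\rt)$, and integrals without a domain are taken over $\rt$.

For $\Sigma\in\{\Gt,\Gn\}$ let
$$\Cic_\Sigma(\om):=\big\{\varphi|_\om:\varphi\in\Cic(\rt\setminus\ol\Sigma)\big\}.$$
The \emph{strong} spaces $\Rs$ and $\Ds$ are the closures of $\Cic_{\Gt}(\om)$ in $\R(\om)$ and of $\Cic_{\Gn}(\om)$ in $\D(\om)$. The \emph{weak} spaces are the closed subspaces
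\begin{align*}
\Rw&:=\big\{E\in\R(\om):\scp{E}{\rot\Phi}_{\Lt(\om)}=\scp{\rot E}{\Phi}_{\Lt(\om)}
\text{ for all }\Phi\in\Cic_{\Gn}(\om)\big\},\\
\Dw&:=\big\{H\in\D(\om):\scp{H}{\na\varphi}_{\Lt(\om)}=-\scp{\div H}{\varphi}_{\Lt(\om)}
\text{ for all }\varphi\in\Cic_{\Gt}(\om)\big\}.
\end{align*}

\begin{lem}
\label{lemzero}
\mbox{}
\begin{itemize}
\item[\bf(i)] $\Rs\subset\Rw$ and $\Ds\subset\Dw$.
\item[\bf(ii)] Extension by zero maps $\Rw$ into $\R(\rt\setminus\ol\Gn)$ and $\Dw$ into $\D(\rt\setminus\ol\Gt)$ isometrically.
\end{itemize}
\end{lem}

\begin{proof}
For $E,\varphi\in\Cic_{\Gt}(\om)$ and $H,\Phi\in\Cic_{\Gn}(\om)$ the fields $E\times\Phi$ and $\varphi H$ vanish near $\Gamma=\ol\Gt\cup\ol\Gn$. So their divergences have integral zero over $\om$, and (i) follows by taking closures. Assertion (ii) restates the definition of the weak spaces.
\end{proof}

\subsection{Lipschitz domains}

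Let
$$B:=(-1,1)^3,\quad B_-:=B\cap\{x_3<0\},\quad B_0:=B\cap\{x_3=0\},\quad B_{0,-}:=B_0\cap\{x_1<0\}.$$
The following is the setting of \cite[Definitions 2.3 and 2.5]{bps}.

\begin{defi}
\label{defipair}
$(\om,\Gt)$ is a weak Lipschitz pair if $\Gamma$ is covered by open sets $U_1,\dots,U_K\subset\rt$ with bi-Lipschitz bijections $\phi_k:U_k\to B$ such that
$$\phi_k(U_k\cap\om)=B_-,\qquad\phi_k(U_k\cap\Gt)\in\{\emptyset,B_0,B_{0,-}\}.$$
\end{defi}

Our only model domain is the quarter-space $Q$, given by
$$P_1:=\{x\in\rt:x_1<0\},\qquad P_3:=\{x\in\rt:x_3<0\},\qquad Q:=P_1\cap P_3.$$

\begin{lem}
\label{lemcharts}
Let $(\om,\Gt)$ be a weak Lipschitz pair and $U_0:=\om$. For $k=0,\dots,K$ there is a bi-Lipschitz map $\theta_k$ from $U_k$ onto an open set $V_k\subset\rt$ with
$$\theta_k(U_k\cap\om)\subset Q,\qquad
\theta_k(U_k\cap\ol\Gt)\subset\partial P_1,\qquad
\theta_k(U_k\cap\ol\Gn)\subset\partial P_3.$$
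\end{lem}

\begin{proof}
Let $\theta_0$ be a translation that moves $\om$ into $Q$. For $k\geq1$ the homeomorphism $\phi_k$ maps $U_k\cap\Gamma$ onto $B_0$. Replace $\phi_k$ by $\phi_k+e_1$ if $\phi_k(U_k\cap\Gt)=\emptyset$, and by $\phi_k-e_1$ if $\phi_k(U_k\cap\Gt)=B_0$. In all three cases $\phi_k$ now maps the parts of $\om$, $\Gt$, $\Gn$ in $U_k$ into
$$\{x_3<0\},\qquad\{x_3=0,\ x_1<0\},\qquad\{x_3=0,\ x_1>0\},$$
respectively. The bi-Lipschitz bijection $\kappa$ of $\rt$ given by
$$\kappa(x):=\big(x_3-\max\{x_1,0\},\,x_2,\,x_3+\min\{x_1,0\}\big),\qquad
\kappa^{-1}(y)=\big(y_3-y_1,\,y_2,\,\max\{y_1,y_3\}\big)$$
sends these three sets into $Q$, $\partial P_1$ and $\partial P_3$. Put $\theta_k:=\kappa\circ\phi_k$. Since $U_k$ is open, the inclusions for $\Gt$ and $\Gn$ pass to their closures by continuity.
\end{proof}

\subsection{Outline of the proof}

\begin{itemize}
\item First, we prove \eqref{introformula} on $Q$ by integration by parts (Theorem \ref{theocorr}).
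\item Second, we average over the cone and obtain $\scp{E_n}{H_n}\to0$ for bounded sequences on $Q$ with $E_n\rightharpoonup0$ (Theorem \ref{theoquarter}).
\item Third, we take $H_n=\eps E_n$ and use the charts of Lemma \ref{lemcharts}, which preserve this inner product (Theorem \ref{theomain}).
\end{itemize}

\section{Translations in the quarter-space}

The translations compatible with both boundary conditions form the open cone
$$\Lambda:=\{y\in\rt:y_1>0,\ y_3<0\}.$$
All we need to know about the geometry is
\begin{align}
\label{cone}
Q+\Lambda\subset P_3,\qquad Q-\Lambda\subset P_1.
\end{align}

\begin{theo}
\label{theocorr}
Let $E,H\in\Lt(\rt)$ vanish outside $Q$, and let $E\in\R(P_3)$ and $H\in\D(P_1)$. Then for all $y\in\Lambda$
$$\big|\scp{E(\,\cdot+y)-E}{H}\big|\leq|y|\,\norm{E}_{\R(P_3)}\norm{H}_{\D(P_1)}.$$
\end{theo}

\begin{proof}
The function $f(y):=\scp{E(\,\cdot+y)}{H}$ is continuous on $\rt$, because translations are continuous in $\Lt(\rt)$. Let $F$ and $h$ be the zero extensions of $\rot E\in\Lt(P_3)$ and $\div H\in\Lt(P_1)$, and let $\rho\in\Cic(\Lambda)$. By \eqref{cone} we have $\rho(\,\cdot-x)\in\Cic(P_3)$ for $x\in Q$ and $\rho(z-\cdot\,)\in\Cic(P_1)$ for $z\in Q$. Therefore
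\begin{align*}
\int(\na\rho)(z-x)\times E(z)\,dz&=-\int\rho(z-x)F(z)\,dz&&\text{for }x\in Q,\\
\int(\na\rho)(z-x)\cdot H(x)\,dx&=\int\rho(z-x)h(x)\,dx&&\text{for }z\in Q.
\end{align*}
We use the identity $(E\cdot H)\,a=H\times(a\times E)+(a\cdot H)\,E$ with $a=(\na\rho)(z-x)$. As $H(x)$ and $E(z)$ vanish outside $Q$, Fubini's theorem gives
\begin{align*}
\int f(y)\na\rho(y)\,dy
&=\iint\big(E(z)\cdot H(x)\big)(\na\rho)(z-x)\,dz\,dx\\
&=-\iint\rho(z-x)\big(H(x)\times F(z)-h(x)E(z)\big)\,dz\,dx.
\end{align*}
All double integrals converge absolutely by the Cauchy-Schwarz inequality. Substituting $z=x+y$, we have shown that
$$\na f(y)=\int\big(H(x)\times F(x+y)-h(x)E(x+y)\big)\,dx$$
in the sense of distributions on $\Lambda$. The right hand side is continuous in $y$. Hence $f$ is continuously differentiable in $\Lambda$ with
$$|\na f|\leq\norm{H}\norm{F}+\norm{h}\norm{E}\leq\norm{E}_{\R(P_3)}\norm{H}_{\D(P_1)}.$$
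Since $ty\in\Lambda$ for $t>0$, the mean value theorem for $t\mapsto f(ty)$ on $[0,1]$ yields the assertion.
\end{proof}

\begin{rem}
The map $\kappa$ is what makes room for the cone. If both boundary parts lay in the plane $\{x_3=0\}$, the analogue of \eqref{cone} would require $y_3\leq0$ and $y_3\geq0$, and no open set of translations would remain.
\end{rem}

\section{The compact embedding}

\subsection{Convergence of inner products on the quarter-space}

For $r>0$ pick $\rho_r\in\Cic(\Lambda)$ with $\rho_r\geq0$, $\int\rho_r=1$ and $\supp\rho_r\subset\{|y|<r\}$. For $E\in\Lt(\rt)$ define
\begin{align}
\label{moll}
(\M_rE)(x):=\int\rho_r(y)E(x+y)\,dy=\int\rho_r(z-x)E(z)\,dz.
\end{align}

\begin{theo}
\label{theoquarter}
Let $E_n,H_n\in\Lt(\rt)$ vanish outside a fixed bounded subset of $Q$. Suppose that $(E_n)$ is bounded in $\R(P_3)$, that $(H_n)$ is bounded in $\D(P_1)$, and that $E_n\rightharpoonup0$ in $\Lt(\rt)$. Then $\scp{E_n}{H_n}\to0$.
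\end{theo}

\begin{proof}
Averaging the estimate of Theorem \ref{theocorr} with the weight $\rho_r$ gives
$$\big|\scp{\M_rE_n-E_n}{H_n}\big|\leq c\,r$$
with $c$ independent of $n$ and $r$. Fix $r$. By \eqref{moll} and weak convergence $\M_rE_n\to0$ pointwise, and $|\M_rE_n|\leq\norm{\rho_r}\norm{E_n}$ is uniformly bounded. By dominated convergence $\M_rE_n\to0$ in $\Lt$ on every ball, so $\scp{\M_rE_n}{H_n}\to0$. Thus $\limsup_n|\scp{E_n}{H_n}|\leq c\,r$ for every $r>0$.
\end{proof}

\subsection{The compact embedding for weak Lipschitz domains}

Let $\psi:V\to U$ be a bi-Lipschitz bijection between open subsets of $\rt$, with Jacobian matrix $J:=\psi'$. For fields $E,H$ on $U$ set
$$\Tr E:=J^\top(E\circ\psi),\qquad\Td H:=|\det J|\,J^{-1}(H\circ\psi).$$
We need the well-known transformation rules, cf. \cite{picard}, only without boundary conditions. A proof is included in the appendix.

\begin{lem}
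\label{lemtrafo}
The operators $\Tr,\Td:\Lt(U)\to\Lt(V)$ are bounded and satisfy
$$\scp{\Tr E}{\Td H}_{\Lt(V)}=\scp{E}{H}_{\Lt(U)}.$$
They restrict to bounded operators $\Tr:\R(U)\to\R(V)$ and $\Td:\D(U)\to\D(V)$.
\end{lem}

\begin{theo}
\label{theomain}
Let $\om\subset\rt$ be a bounded domain, $(\om,\Gt)$ a weak Lipschitz pair and $\eps$ admissible. Then the embeddings
$$\Rw\cap\eps^{-1}\Dw\hookrightarrow\Lt(\om),\qquad\Rs\cap\eps^{-1}\Ds\hookrightarrow\Lt(\om)$$
are compact.
\end{theo}

\begin{proof}
By Lemma \ref{lemzero} (i) it is enough to consider the first embedding. Let $(E_n)$ be bounded in the Hilbert space $\Rw\cap\eps^{-1}\Dw$. After passing to a subsequence and subtracting its weak limit, we may assume $E_n\rightharpoonup0$ in $\Lt(\om)$. We extend $E_n$ and $H_n:=\eps E_n$ by zero. Take the charts of Lemma \ref{lemcharts} and $\chi_k\in\Cic(U_k)$ with $\sum_{k=0}^K\chi_k=1$ on $\ol\om$. It suffices to show $\chi_kE_n\to0$ in $\Lt(\om)$ for each $k$.

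Fix $k$ and drop it from the notation. With $\psi:=\theta^{-1}:V\to U$ define
$$\hat E_n:=\Tr(\chi E_n),\qquad\hat H_n:=\Td(\chi H_n).$$
By Lemma \ref{lemzero} (ii) and the product rule, $(\chi E_n)$ is bounded in $\R(U\setminus\ol\Gn)$ and $(\chi H_n)$ in $\D(U\setminus\ol\Gt)$. Lemma \ref{lemcharts} gives
\begin{align}
\label{halfspaces}
\psi(V\cap P_3)\subset U\setminus\ol\Gn,\qquad\psi(V\cap P_1)\subset U\setminus\ol\Gt.
\end{align}
Hence Lemma \ref{lemtrafo}, applied to these two restrictions of $\psi$, shows that $(\hat E_n)$ is bounded in $\R(V\cap P_3)$ and $(\hat H_n)$ in $\D(V\cap P_1)$. All these fields vanish outside $S:=\theta(\om\cap\supp\chi)$, a subset of $Q$ whose closure is compact in $V$. So their zero extensions are bounded in $\R(P_3)$ and $\D(P_1)$, respectively. Moreover $\hat E_n\rightharpoonup0$ in $\Lt(\rt)$, because $\Tr$ is linear and bounded. The positivity of $\eps$, Lemma \ref{lemtrafo} and Theorem \ref{theoquarter} now yield, with some $c>0$,
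\[
c\,\norm{\chi E_n}^2\leq\scp{\chi E_n}{\chi H_n}=\scp{\hat E_n}{\hat H_n}\to0.\qedhere
\]
\end{proof}

\begin{rem}
The symmetry of $\eps$ was not used. It suffices that $\eps$ is bounded and that $\xi\cdot\eps\xi\geq c|\xi|^2$ holds almost everywhere for all $\xi\in\rt$.
\end{rem}

\section{Applications}
\label{secappl}

For the Maxwell estimate, the Helmholtz decompositions and the static solution theory that follow from Theorem \ref{theomain} we refer to \cite[Section 5]{bps}. Here we note that the same argument gives two further known results. Throughout, $(\om,\Gt)$ is a weak Lipschitz pair and $\om$ is bounded.

\subsection{Weak and strong boundary conditions}

The mollifier \eqref{moll} gives a direct proof of \cite[Theorem 4.5]{bps}. For a different proof by smoothing see \cite{licht}.

\begin{theo}
$\Rw=\Rs$ and $\Dw=\Ds$.
\end{theo}

\begin{proof}
Let $E\in\Rw$. In the notation of the last proof it suffices to show $\chi E\in\Rs$. As there, $\hat E:=\Tr(\chi E)$ lies in $\R(P_3)$ and vanishes outside $S$. By \eqref{cone}, $\rot\M_r\hat E=\M_r\rot\hat E$ in $Q$, so $\M_r\hat E\to\hat E$ in $\R(Q)$ as $r\to0$. The smooth field $\M_r\hat E$ is supported in $\ol S-\supp\rho_r$, which for small $r$ is a compact subset of $V\cap P_1$.

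The inverse of $\Tr$ is the corresponding operator for $\theta$. By Lemma \ref{lemtrafo} and \eqref{halfspaces}, the fields $E_r:=\Tr^{-1}\M_r\hat E$ belong to $\R(U)$ and have compact support in $U\setminus\ol\Gt$. We extend them by zero. Ordinary mollification then shows $E_r\in\Rs$. Since $\theta(U\cap\om)\subset Q$, Lemma \ref{lemtrafo} also gives $E_r\to\chi E$ in $\R(\om)$. Hence $\chi E\in\Rs$.

For $H\in\Dw$ use $\Td$ and the kernel $\rho_r(-\,\cdot\,)$, and exchange $P_1$ with $P_3$ and $\Gt$ with $\Gn$.
\end{proof}

\subsection{The global div-curl lemma}

The next result is \cite[Theorem 3.1]{pauly}.

\begin{theo}
If $E_n\rightharpoonup E$ in $\Rw$ and $H_n\rightharpoonup H$ in $\Dw$, then
$$\scp{E_n}{H_n}_{\Lt(\om)}\to\scp{E}{H}_{\Lt(\om)}.$$
\end{theo}

\begin{proof}
We may assume $E=0$. The proof of Theorem \ref{theomain} shows $\scp{\chi_kE_n}{\chi_kH_n}\to0$ for any $\chi_k\in\Cic(U_k)$, without using a relation between $E_n$ and $H_n$. Choose the $\chi_k$ with $\sum_k\chi_k^2=1$ on $\ol\om$ and sum over $k$.
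\end{proof}

\appendix

\section{Proof of Lemma \ref{lemtrafo}}

Let $\theta:=\psi^{-1}$. We use the following textbook facts, see \cite{eg}. Lipschitz maps of $\rt$ preserve null sets and are differentiable almost everywhere, and their pointwise and weak derivatives agree. In particular $J$ and $J^{-1}=\theta'\circ\psi$ belong to $\Li(V)$. Moreover, $\int_V(u\circ\psi)\,|\det J|=\int_Uu$ for every integrable $u$.

The assertions in $\Lt$ follow from this formula and from $\Tr E\cdot\Td H=|\det J|\,(E\cdot H)\circ\psi$. The remaining ones follow once we show, for $E\in\R(U)$ and $H\in\D(U)$,
\begin{align}
\label{rules}
\rot\Tr E=(\det J)\,J^{-1}(\rot E)\circ\psi,\qquad\div\Td H=|\det J|\,(\div H)\circ\psi.
\end{align}

For locally Lipschitz functions $u,v$ we have $\rot(u\na v)=\na u\times\na v$, as is seen by mollifying $v$. If $E$ is smooth with components $E_j$, then $\Tr E=\sum_j(E_j\circ\psi)\na\psi_j$ and therefore
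$$\rot\Tr E=\sum_j\big(J^\top(\na E_j)\circ\psi\big)\times\big(J^\top e_j\big)
=(\det J)\,J^{-1}\sum_j(\na E_j\times e_j)\circ\psi.$$
This is the first rule in \eqref{rules}. For general $E\in\R(U)$ we apply it to mollifications of $E$. These converge to $E$, together with their rotations, in $\Lt$ on compact subsets of $U$. So the rule passes to the limit in the sense of distributions on $V$.

For $\varphi\in\Cic(V)$ the function $\varphi\circ\theta$ is Lipschitz with compact support in $U$. By mollification it may be used as a test function for $\div H$. Since $\big(\na(\varphi\circ\theta)\big)\circ\psi=J^{-\top}\na\varphi$, we get
$$\int_V\Td H\cdot\na\varphi=\int_UH\cdot\na(\varphi\circ\theta)
=-\int_U(\varphi\circ\theta)\div H=-\int_V\varphi\,|\det J|\,(\div H)\circ\psi,$$
which is the second rule. \hfill$\square$

\end{document}
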